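\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\rc}{\mathrm{RC}}
\newcommand{\hgt}{\mathrm{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\numberwithin{equation}{section}

\begin{document}
\title[Affine groups of maximum relational complexity]{A short classification of the affine groups\\ of maximum relational complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup of $\AGL_d(q)$ has relational complexity at most $d+2$, and at most $d+1$ if $q=2$. Del Valle, Gill and Spiga proved this and determined the groups $V\rtimes G_0$, with $G_0$ irreducible, that attain the bounds. We give a short proof of their results in full. It needs no computer calculation, and it uses neither Kantor's classification of groups generated by transvections nor the Guralnick--Saxl classification of groups containing bireflections. Apart from standard facts, it relies only on Dickson's theorem on subgroups of $\SL_2(q)$ and McLaughlin's theorem on transvection groups over $\F_2$.
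\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$. Roughly speaking, its relational complexity is the number of entries that must be compared at a time in order to decide whether two tuples lie in the same $G$-orbit. Much of the work on this invariant goes back to questions of Cherlin~\cite{Cherlin}. The primitive groups for which it is smallest were determined by Gill, Liebeck and Spiga~\cite{GLieS}, and general upper bounds appear in~\cite{GLS}. Recently del Valle, Gill and Spiga~\cite{dVGS} found the affine groups for which it is largest. Our purpose is to give a simpler proof of their results.

For $I,J\in\Omega^n$ and $r\le n$, write $I\sim_rJ$ if each subtuple of $I$ of length $r$ is carried to the corresponding subtuple of $J$ by some element of $G$. The \term{relational complexity} $\rc(G)$ is the least $r\ge2$ such that $I\sim_rJ$ implies $I\sim_nJ$ for all $n\ge r$ and all $I,J\in\Omega^n$. A subset of $\Omega$ is \term{independent} if removing any of its points enlarges its pointwise stabilizer, and the \term{height} $\hgt(G)$ is the largest size of such a subset.

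\subsection{Main results}
Let $q=p^f$ with $p$ prime, let $d\ge1$, and let $\AGL_d(q)=V\rtimes\GL_d(q)$ act on the row space $V=\F_q^d$. We identify $\F_q^*$ with the scalar matrices, and describe linear groups up to conjugacy in $\GL_d(q)$. The following are the three theorems of~\cite{dVGS}.

\begin{theorem}\label{t:1}
If $K\le\AGL_d(q)$, then $\rc(K)\le d+2$, and $\rc(K)\le d+1$ when $q=2$. The group $\AGL_d(q)$ has height $d+1$, except that $\AGL_1(2)$ has height $1$, and
$$
\rc(\AGL_d(q))=
\begin{cases}
d+2&\text{if $q>2$ and $(d,q)\ne(1,3)$},\\
d+1&\text{if $(d,q)=(1,3)$, or if $q=2$ and $d$ is odd},\\
d&\text{if $q=2$ and $d$ is even}.
\end{cases}
$$
\end{theorem}

\begin{theorem}\label{t:2}
Let $G_0\le\GL_d(q)$ be irreducible and let $G=V\rtimes G_0$. Then $\rc(G)=d+2$ if and only if $q>2$ and we are in one of these cases:
\begin{enumerate}
\item $d=1$ and $|G_0|>2$;
\item $d\ge2$ and, for some subfield $k$ of $\F_q$,
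$$\SL_d(k)\trianglelefteq G_0\le\GL_d(k)\F_q^*\quad\text{and}\quad \SL_d(k)<G_0\cap\GL_d(k);$$
\item $d=2$, $p=3$, $f$ is even and $G_0=\SL_2(5)Z$, where $\SL_2(5)<\SL_2(9)$ and $Z\le\F_q^*$, and $G_0$ contains a scalar of order $4$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:3}
Let $G_0\le\GL_d(2)$ be irreducible and let $G=V\rtimes G_0$. Then $\rc(G)=d+1$ if and only if we are in one of these cases:
\begin{enumerate}
\item $d$ is odd and $G_0=\SL_d(2)$;
\item $d$ is even and $G_0$ is the image of $\Alt(d+1)$ or $\Alt(d+2)$ on the fully deleted permutation module;
\item $d\ge6$ is even and $G_0=\Omega_d^\pm(2)$;
\item $d=4$ and $G_0=\Alt(7)$.
\end{enumerate}
\end{theorem}

In~\cite{dVGS}, Theorem~\ref{t:2} is deduced from Kantor's classification~\cite{Kantor} of the irreducible groups generated by transvections. Here a commutator argument builds the subfield $k$ directly from the case $d=2$. Theorem~\ref{t:3} is checked in~\cite{dVGS} by computer for $d\le8$. For larger $d$ it is proved by a case analysis that ends with McLaughlin's theorem~\cite{McL} and a theorem of Guralnick and Saxl~\cite{GS}.

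We replace this by two observations. In the main case, $\rc(G)=d+1$ means that one coset $G_0r\ne G_0$ contains $d+1$ transvections in general position. First, $G_0$ then has the same orbits on vectors as $\langle G_0,r\rangle$, and McLaughlin's theorem applies to this larger group. Second, a pigeonhole argument in a subgroup $\Sym(5)$ shows that $r$ normalizes $G_0$, unless $G_0=\Alt(7)$.

No result of~\cite{dVGS} is assumed, but several of its ideas are kept. These are the passage from tuples to rank-one perturbations of a matrix, the index-two construction of the examples, the symmetry in Lemma~\ref{l:pair}, the treatment of the scalar in Lemma~\ref{l:subfield}, and the tournament and the word $B_1B_2B_3^{-1}$ in Section~\ref{s:singular}. The way we move along a path of transvections in Lemma~\ref{l:sym5} is familiar from the theory of $3$-transposition groups~\cite{Hall}. Elements of order $3$ like those in Lemma~\ref{l:three} are the subject of a classification by Cuypers~\cite{Cuypers}, in which $\Alt(7)$ is also an exception; we do not use that classification.

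\subsection{Structure of the paper}
Section~\ref{s:frames} translates the problem into linear algebra and proves Theorem~\ref{t:1}. The two directions of Theorem~\ref{t:2} occupy Sections~\ref{s:forward} and~\ref{s:reverse}. For Theorem~\ref{t:3}, the examples come first, in Section~\ref{s:examples}, and the classification follows in Section~\ref{s:binary}.

\section{Frames and critical pairs}\label{s:frames}

We regard the dual space $V^*$ as the space of column vectors. Thus for $v\in V$ and $u\in V^*$ the product $vu$ is a scalar, while $uv$ is the matrix of $x\mapsto(xu)v$. We write $1$ for the identity matrix and $v^\perp=\{u\in V^*: vu=0\}$. Note that $\det(1+uv)=1+vu$. If $u$ and $v$ are non-zero and $vu=0$, then $1+uv$ is a \term{transvection}, with \term{centre} $v$ and \term{axis} $u$; these are determined up to scalars.

A \term{frame} is an affinely independent tuple $(x_0,\dots,x_d)$ in $V$. Its barycentric coordinates are the affine functions $\xi_i$ with $\xi_i(x_j)$ equal to $1$ for $j=i$ and to $0$ otherwise. Their linear parts $u_0,\dots,u_d$ span $V^*$ and sum to zero. We call any $d+1$ elements of $V^*$ with these two properties a \term{circuit}. Any $d$ members of a circuit form a basis. Every circuit comes from a frame: take $x_0=0$, and let $x_1,\dots,x_d$ be dual to $u_1,\dots,u_d$.

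\subsection{Critical pairs}
A pair of $n$-tuples is \term{critical} if $I\sim_{n-1}J$ and $I\not\sim_nJ$. Two tuples in different orbits have minimal corresponding subtuples in different orbits. So the relational complexity is the greatest length of a critical pair, or $2$ if no critical pair is longer than $2$.

A \term{relation} on $(x_1,\dots,x_n)$ is a non-zero list of scalars $\alpha_i$ with $\sum\alpha_i=0$ and $\sum\alpha_ix_i=0$. Affine maps preserve relations.

\begin{lemma}\label{l:critical}
Let $(I,J)$ be a critical pair of length $n$ for $K\le\AGL_d(q)$. Then $I$ and $J$ have no relation in common, and no relation on either has a zero coefficient. In particular $n\le d+2$. If $q=2$, then one of $I,J$ is affinely independent, and $n\le d+1$.
\end{lemma}

\begin{proof}
Let $g_i\in K$ carry $I$ to $J$ in all positions except the $i$th. A common relation with $\alpha_i\ne0$ would force $g_i$ to be correct in position $i$ too. A relation on one tuple with $\alpha_i=0$ would be transferred to the other by $g_i^{\pm1}$, and so would be common. Hence any $n-1$ entries of $I$ are affinely independent. Over $\F_2$ the only possible relation is $(1,\dots,1)$, and at most one of the two tuples has it.
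\end{proof}

\subsection{Critical pairs of length $d+2$}
Let $G=V\rtimes G_0$ with $G_0\le\GL_d(q)$. For $0\ne v\in V$ put
$$
S(v)=\{u\in V^*:1+uv\in G_0\},\qquad T(v)=S(v)\cap v^\perp .
$$
The matrices $1+uv$ with $u\in S(v)$ form a group $K(v)$, consisting of the elements of $G_0$ that act trivially on $V/\langle v\rangle$. The kernel of the determinant on $K(v)$ is isomorphic to the additive group $T(v)$. We call $v$ \term{full} if $S(v)$ spans $V^*$.

\begin{lemma}\label{l:full}
Let $v$ be full. Then $K(v)$ contains an element $h=1+cv$ of determinant $\lambda\ne1$. Moreover $T(v)$ spans $v^\perp$, $\lambda T(v)=T(v)$ and $c+T(v)\subseteq S(v)$.
\end{lemma}

\begin{proof}
Since $S(v)\not\subseteq v^\perp$, the cyclic group $\det K(v)$ is non-trivial. Choose $h$ so that $\det h$ generates it. For $\psi\in v^\perp$ and $u\in V^*$ we have
$$(1+uv)(1+\psi v)=1+(u+\psi)v,\qquad h^{-1}(1+\psi v)h=1+\lambda\psi v.$$
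These give the last two assertions. The first formula also gives $S(v)\subseteq\F_qc+T(v)$, so $T(v)$ spans $v^\perp$.
\end{proof}

\begin{proposition}\label{p:criterion}
For $d=1$, we have $\rc(G)=d+2$ if and only if $|G_0|>2$. For $d\ge2$, we have $\rc(G)=d+2$ if and only if there is a full vector.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:critical}, after moving $J$ by an element of $G$, a critical pair of length $d+2$ has the shape
$$I=(x_0,\dots,x_d,x),\qquad J=(x_0,\dots,x_d,x+v),$$
where $(x_0,\dots,x_d)$ is a frame, $v\ne0$, and each $\alpha_i=\xi_i(x)$ is non-zero. Two tuples of this shape never lie in the same orbit. The unique affine map that carries $I$ to $J$ away from $x_i$ is $z\mapsto z+\alpha_i^{-1}\xi_i(z)v$, and it lies in $G$ exactly when $c_i=\alpha_i^{-1}u_i$ lies in $S(v)$. Since every circuit comes from a frame, $\rc(G)=d+2$ if and only if some $S(v)$ contains elements $c_0,\dots,c_d$ that span $V^*$ and satisfy
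\begin{equation}\label{e:relation}
\textstyle\sum\alpha_ic_i=0\quad\text{for some non-zero scalars $\alpha_0,\dots,\alpha_d$ with }\sum\alpha_i\ne0.
\end{equation}
(The $\alpha_i$ can be rescaled to have sum $1$.)

For $d=1$ this asks for two distinct non-zero elements of $S(v)$, and $|S(v)|=|G_0|$. For $d\ge2$ it implies that $v$ is full. Conversely, let $v$ be full, take $c$ and $\lambda$ from Lemma~\ref{l:full}, and choose a basis $\psi_1,\dots,\psi_{d-1}$ of $v^\perp$ in $T(v)$. The elements
$$c+\psi_1+\dots+\psi_{d-1},\quad c,\quad\psi_1,\ \dots,\ \psi_{d-1}$$
of $S(v)$ span $V^*$ and satisfy a linear dependence with coefficients $-1,1,\dots,1$. Replacing the single entry $\psi_1$ by $\lambda\psi_1$ changes one coefficient from $1$ to $\lambda^{-1}$. So one of these two lists satisfies~\eqref{e:relation}.
\end{proof}

\subsection{Proving Theorem~\ref{t:1}}
The bounds for subgroups follow from Lemma~\ref{l:critical}.

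An affine map fixing a set pointwise fixes its affine span pointwise, so independent sets have at most $d+1$ points. If $(d,q)\ne(1,2)$, then every affine hyperplane misses at least two points, and so has non-trivial pointwise stabilizer. Hence frames are independent. The group $\AGL_1(2)$ is regular and has height $1$.

Let $q>2$. The vector $e_1=(1,0,\dots,0)$ is full for $\GL_d(q)$, so Proposition~\ref{p:criterion} gives $\rc(\AGL_d(q))=d+2$ unless $(d,q)=(1,3)$. In that case the value is less than $3$, so it is $2$.

Let $q=2$. Affinely independent tuples of equal length lie in one $\AGL_d(2)$-orbit. So, by Lemma~\ref{l:critical}, a pair is critical exactly when one tuple is affinely independent and the only relation on the other is $(1,\dots,1)$. Such pairs exist precisely in the even lengths $n\le d+1$. \qed

\section{Affine groups having relational complexity $d+2$}\label{s:forward}

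We prove the forward implication of Theorem~\ref{t:2}. Theorem~\ref{t:1} gives $q>2$, and Proposition~\ref{p:criterion} settles $d=1$. So let $d\ge2$, let $G_0$ be irreducible, and let $\delta$ be a full vector. Take $h\in K(\delta)$ and $\lambda$ from Lemma~\ref{l:full}. For a subfield $k$ of $\F_q$, let $P(k)$ be the set of one-dimensional subspaces of $V$ spanned by vectors of $k^d$.

\begin{lemma}\label{l:subfield}
Suppose that $G_0$ contains $\SL_d(k)$ and preserves $P(k)$, and that $\langle\delta\rangle\in P(k)$. Then part~(2) of Theorem~\ref{t:2} holds.
\end{lemma}

\begin{proof}
Applying $g\in G_0$ to the standard basis vectors and to their sum shows that $g\in\GL_d(k)\F_q^*$. In particular $g$ normalizes $\SL_d(k)$. Write $h=\mu B$ with $B\in\GL_d(k)$. Then $B$ acts as the scalar $\mu^{-1}$ on $V/\langle\delta\rangle$, a non-zero space defined over $k$. Thus $\mu\in k$ and $h\in\GL_d(k)\setminus\SL_d(k)$.
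\end{proof}

\subsection{The case $d=2$}
We use Dickson's theorem (\cite[Chapter XII]{Dickson}; see also~\cite[Chapter 3, \S6]{Suzuki}) in the following form. \emph{If $N\le\SL_2(q)$ is irreducible and generated by transvections, then, up to conjugacy in $\GL_2(q)$, either $N=\SL_2(k)$ for a subfield $k$; or $p=2$ and $N$ is dihedral of twice odd order; or $p=3$, $f$ is even and $N=\SL_2(5)<\SL_2(9)$.}

\begin{proposition}\label{p:two}
An irreducible group $G_0\le\GL_2(q)$ with a full vector is as in part~(2) or~(3) of Theorem~\ref{t:2}. It contains a scalar other than $1$.
\end{proposition}

\begin{proof}
Let $N\trianglelefteq G_0$ be generated by the transvections of $G_0$. Since $G_0$ moves $\langle\delta\rangle$, the group $N$ contains transvections with independent centres, so it is irreducible. If $p=2$, then $\lambda T(\delta)=T(\delta)$ forces $|T(\delta)|\ge4$, which rules out the dihedral case. If $N=\SL_2(k)$, then the centres of its transvections span the members of $P(k)$, and Lemma~\ref{l:subfield} applies.

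Suppose that $p=3$ and $N=\SL_2(5)$. The two classes of elements of order $5$ in $N$ have different traces, and every outer automorphism of $N$ interchanges them. So $G_0$ induces only inner automorphisms. As $N$ is absolutely irreducible, $G_0=NZ$ with $Z$ scalar. Now $|T(\delta)|=3$, so $\lambda=-1$. Writing $h=\mu n$ with $\mu\in Z$ and $n\in N$ gives $\mu^2=\det h=-1$. This is part~(3).

Finally, if $p$ is odd then $-1\in N$. If $p=2$, then $\GL_2(k)=\SL_2(k)\times k^*$, and part~(2) provides a non-trivial scalar.
\end{proof}

\subsection{The case $d\ge3$}
Let $\Delta$ consist of the non-zero multiples of the vectors $\delta g$ with $g\in G_0$. These vectors are full and span $V$. For linearly independent $v,w\in\Delta$, define additive groups
$$
M(v,w)=T(v)\cap w^\perp,\qquad \Lambda(v,w)=\{w\varphi:\varphi\in T(v)\}\subseteq\F_q.
$$
By Lemma~\ref{l:full}, $\Lambda(v,w)\ne0$.

\begin{lemma}\label{l:span}
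The set $M(v,w)$ spans $v^\perp\cap w^\perp$.
\end{lemma}

\begin{proof}
The group $\langle K(v),K(w)\rangle$ preserves $L=\langle v,w\rangle$ and acts trivially on $V/L$. The only one-dimensional subspace preserved by $K(v)$ is $\langle v\rangle$, and likewise for $w$. So the group induced on $L$ is irreducible, and $v$ is full for it. By Proposition~\ref{p:two}, some $z\in G_0$ acts as a scalar $\mu\ne1$ on $L$ and trivially on $V/L$.

Since $z^{-1}(1+\varphi v)z=1+\mu(z^{-1}\varphi)v$, the linear map $\varphi\mapsto\mu z^{-1}\varphi-\varphi$ sends $T(v)$ into itself. Its image lies in $w^\perp$, so it sends $T(v)$ into $M(v,w)$. It acts on $v^\perp\cap w^\perp$ as the non-zero scalar $\mu-1$. As $T(v)$ spans $v^\perp$, the lemma follows.
\end{proof}

If $\varphi\in T(v)$ and $\psi\in M(w,v)$, then
$(1-\varphi v)(1+\psi w)(1+\varphi v)(1-\psi w)=1+(w\varphi)\psi v$.
Therefore
\begin{equation}\label{e:commutator}
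\Lambda(v,w)\,M(w,v)\subseteq M(v,w).
\end{equation}

\begin{lemma}\label{l:field}
There is a subfield $k$ of $\F_q$ such that every $M(v,w)$ is a $k$-space and every $\Lambda(v,w)$ is a one-dimensional $k$-space.
\end{lemma}

\begin{proof}
By~\eqref{e:commutator} and symmetry, $|M(v,w)|=|M(w,v)|$. So $aM(w,v)=M(v,w)$ for every non-zero $a\in\Lambda(v,w)$. Hence $M(v,w)$ is a vector space over the field $k(v,w)$ generated by the ratios of non-zero elements of $\Lambda(v,w)$.

Let $w'\in\Delta\setminus\langle v,w\rangle$. Then $\Lambda(v,w')$ contains the $k(v,w)$-space $w'M(v,w)$, which is non-zero by Lemma~\ref{l:span}. Thus $k(v,w)\subseteq k(v,w')$, with equality by symmetry. Moreover $\Lambda(v,w')$ contains a one-dimensional space over this field, and by the definition of $k(v,w')$ it is contained in one. Since $\Delta$ spans $V$ and $d\ge3$, it follows that $k(v,w)$ does not depend on $w$. It does not depend on $v$ either, because $G_0$ is transitive on $\Delta$ up to scalars.
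\end{proof}

Choose a basis $v_1,\dots,v_d$ of $V$ from $\Delta$, with dual basis $\varphi_1,\dots,\varphi_d$, and put $\Lambda_{ij}=\Lambda(v_i,v_j)$. Rescale $v_2,\dots,v_d$ so that $\Lambda_{1j}=k$ for all $j>1$. We claim that
$$
T(v_i)=\bigoplus_{j\ne i}\Lambda_{ij}\varphi_j .
$$
The left side is contained in the right side, which has $k$-dimension $d-1$. For distinct $i,j,l$, the left side also contains the $k$-space $M(v_i,v_j)+M(v_i,v_l)$. This spans $v_i^\perp$ by Lemma~\ref{l:span}, so its $k$-dimension is at least $d-1$. The claim follows.

Now~\eqref{e:commutator} reads $\Lambda_{ij}\Lambda_{jl}\subseteq\Lambda_{il}$ for distinct $i,j,l$. Taking first $i=1$ and then $j=1$ shows that every $\Lambda_{ij}$ equals $k$. So, in this basis, $G_0$ contains all elementary matrices over $k$, and hence $\SL_d(k)$.

Let $w\in\Delta$. For each $i$, the coordinates $w\varphi_j$ with $j\ne i$ lie in $wT(v_i)$, which has $k$-dimension at most $1$. Since $d\ge3$, any two non-zero coordinates of $w$ have their ratio in $k$, so $\langle w\rangle\in P(k)$. As $\SL_d(k)$ is transitive on $P(k)$, this set is the $G_0$-orbit of $\langle\delta\rangle$. Lemma~\ref{l:subfield} now completes the forward implication.

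\section{The reverse implication of Theorem~\ref{t:2}}\label{s:reverse}

Proposition~\ref{p:criterion} covers part~(1), and in the other parts it asks only for a full vector.

In part~(2), $G_0$ contains the elementary matrices over $k$ and some $\mathrm{diag}(\lambda,1,\dots,1)$ with $\lambda\ne1$. So $e_1$ is full.

In part~(3), an element of order $3$ in $\SL_2(5)$ is a transvection $1+\psi v$, and it is inverted by an element $x\in\SL_2(5)$ of order $4$. Thus $x$ acts as a scalar $\iota$ of order $4$ on $\langle v\rangle$, and as $\iota^{-1}$ on $V/\langle v\rangle$. The element $\iota x$ lies in $K(v)$ and has determinant $-1$. Hence $S(v)$ contains both $\psi$ and an element outside $v^\perp$, and $v$ is full. \qed

\section{The examples with $q=2$}\label{s:examples}

From now on $q=2$. Theorem~\ref{t:3} is trivial for $d=1$, so let $d\ge2$.

\begin{lemma}\label{l:binary}
We have $\rc(G)=d+1$ if and only if there are a $d\times d$ matrix $A\notin G_0$, a circuit $u_0,\dots,u_d$ and vectors $a_0,\dots,a_d$ such that
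$$B_i:=A+u_ia_i\in G_0\qquad(0\le i\le d).$$
This can be achieved with $A$ invertible if and only if
\begin{equation}\label{e:star}
\begin{gathered}
\text{there are transvections $r_i=1+u_ib_i$ $(0\le i\le d)$, whose axes form a circuit,}\\
\text{such that $r_i\notin G_0$ and $r_ir_j\in G_0$ for all $i,j$.}
\end{gathered}\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:critical}, we need only consider pairs $(I,J)$ of length $d+1$ in which $I=(x_0,\dots,x_d)$ is a frame. There is a unique affine map $g$, possibly singular, taking $I$ to $J$. Let $A$ be its linear part. Then $I\not\sim_{d+1}J$ exactly when $A\notin G_0$. The affine maps that agree with $g$ at every $x_j$ with $j\ne i$ are the maps $z\mapsto z^g+\xi_i(z)a$, with linear parts $A+u_ia$. This proves the first assertion.

If $A$ is invertible, put $r_i=B_iA^{-1}$. These are transvections, hence involutions, and they all lie in the coset $G_0A^{-1}\ne G_0$. Conversely, given~\eqref{e:star}, put $A=r_0$ and $B_i=r_ir_0$.
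\end{proof}

Part~(1) of Theorem~\ref{t:3} has $\rc(G)=d+1$ by Theorem~\ref{t:1}. We verify~\eqref{e:star} for the other parts. Given a nondegenerate alternating form $(\ ,\ )$ on $V$, the transvections preserving it are the maps $t_b:x\mapsto x+(x,b)b$ with $b\ne0$. If $b_0,\dots,b_d$ span $V$ and sum to zero, then the axes of the $t_{b_i}$ form a circuit.

\subsection{The alternating groups}
Let $d$ be even and $m\in\{d+1,d+2\}$. The fully deleted module is the even-weight subspace of $\F_2^m=\langle\varepsilon_1,\dots,\varepsilon_m\rangle$, taken modulo the all-one vector when $m$ is even. The transposition $(i\ j)$ acts on it as $t_{\varepsilon_i+\varepsilon_j}$, and lies outside the image of $\Alt(m)$. The vectors
\begin{equation}\label{e:cycle}
\varepsilon_1+\varepsilon_2,\quad\varepsilon_2+\varepsilon_3,\quad\dots,\quad\varepsilon_d+\varepsilon_{d+1},\quad\varepsilon_{d+1}+\varepsilon_1
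\end{equation}
span $V$ and sum to zero, so~\eqref{e:star} holds.

\subsection{The groups $\Omega_d^\pm(2)$}
Let $Q$ be the quadratic form. If $Q(b)=1$, then $t_b\in\mathrm{O}_d^\pm(2)\setminus\Omega_d^\pm(2)$. So it suffices to find $d+1$ non-singular vectors that span $V$ and sum to zero.

Take $Q$ to be half the weight, modulo $2$, on the even-weight subspace of $\F_2^{d+1}$. This has minus type for $d=2$ and plus type for $d=6$, and in both cases~\eqref{e:cycle} is a suitable list. Given a suitable list $b_0,\dots,b_d$, choose $j$ with $(b_0,b_j)=1$, and form the orthogonal sum with a plane spanned by a hyperbolic pair $y,z$. Replacing $b_0$ by the three non-singular vectors
$$y+b_j,\qquad z+b_0+b_j,\qquad y+z$$
gives a suitable list in dimension $d+2$, for a form of the same type. Induction covers every case.

\subsection{The group $\Alt(7)$}\label{s:a7}
We recall from~\cite{Atlas} some facts about $\GL_4(2)\cong\Alt(8)$. The stabilizer of a pair of letters is $\Sp_4(2)$, which is $\Sym(6)$ on its fully deleted module. A $3$-cycle of $\Alt(8)$ fixes no non-zero vector. No proper transitive subgroup of $\Alt(7)$ or $\Alt(8)$ has order divisible by $5$.

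Apply~\eqref{e:cycle} to the stabilizer of $\{7,8\}$. The five transvections obtained interchange the letters $7$ and $8$, and their pairwise products fix both letters. So~\eqref{e:star} holds for the stabilizer $\Alt(7)$ of the letter $8$.

\section{The classification when $q=2$}\label{s:binary}

Let $G_0\le\GL_d(2)$ be irreducible with $\rc(G)=d+1$, and take $A$, $u_i$, $a_i$ and $B_i$ from Lemma~\ref{l:binary}. We show that a singular $A$ leads to part~(1) of Theorem~\ref{t:3}, and an invertible $A$ to parts~(2)--(4). Call a group \term{symplectic} if it preserves a nondegenerate alternating form, and \term{transitive} if it is transitive on $V\setminus\{0\}$.

McLaughlin's theorem~\cite{McL} is as follows. \emph{For $d\ge2$, an irreducible proper subgroup of $\GL_d(2)$ generated by transvections is one of the symplectic groups}
\begin{equation}\label{e:list}
\Sp_d(2),\qquad \mathrm{O}_d^\pm(2)\ \ (\text{not }\mathrm{O}_4^+(2)),\qquad \Sym(d+1),\qquad\Sym(d+2),
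\end{equation}
\emph{where $d\ge4$ is even and the symmetric groups act on the fully deleted module.}

Each group in~\eqref{e:list} is self-normalizing in $\GL_d(2)$. Indeed, a normalizing element permutes the centres of its transvections. These centres span $V$, and two of them are orthogonal exactly when the transvections commute, so the element preserves the alternating form. In the orthogonal case it also preserves the set of non-singular vectors. In the symmetric case it permutes the transpositions, so it induces an inner automorphism, and only the identity fixes all the centres.

\begin{lemma}\label{l:mcl}
Let $X\le\GL_d(2)$ be irreducible. Suppose that $X$ contains transvections whose axes form a circuit, or that $X$ is transitive and contains a transvection. Then $X$ is $\GL_d(2)$ or appears in~\eqref{e:list}.
\end{lemma}

\begin{proof}
Let $N\trianglelefteq X$ be generated by the transvections of $X$. It is enough to show that $N$ is irreducible. By Clifford's theorem, $V=V_1\oplus\dots\oplus V_m$ with each $V_j$ an irreducible $N$-module. Each transvection of $X$ acts non-trivially on just one summand; its centre lies in that summand and its axis vanishes on the others. If $X$ is transitive, then every non-zero vector is a centre, so $m=1$. If we have a circuit of axes, then those that do not vanish on $V_1$ form a non-empty subset with sum zero. This subset must be the whole circuit, and again $m=1$.
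\end{proof}

Over $\F_2$, an invertible matrix $g$ with $g-1$ of rank one is a transvection. So in a group without transvections, no two elements differ by a matrix of rank one.

\begin{lemma}\label{l:pair}
Let $r=1+ub$ and $s=1+u'b'$ be distinct transvections such that $rs$ lies in a subgroup of $\GL_d(2)$ containing no transvection. Then $u\ne u'$, $b\ne b'$ and $bu'=b'u$.
\end{lemma}

\begin{proof}
If $u=u'$ or $b=b'$, then $rs-1=(r-s)s$ has rank one. If $bu'\ne b'u$, then $rs-(rs)^{-1}=(bu')ub'+(b'u)u'b$ has rank one.
\end{proof}

In this situation, $r$ and $s$ commute if $bu'=0$. If $bu'=1$, then
\begin{equation}\label{e:line}
V=L\oplus C,\quad\text{where } L=\langle b,b'\rangle\text{ and }C=\ker u\cap\ker u',
\end{equation}
and $\langle r,s\rangle$ is the group $\GL(L)\cong\Sym(3)$ acting trivially on $C$. Its third transvection is $rsr=1+(u+u')(b+b')$.

\subsection{The case of singular $A$}\label{s:singular}
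Multiplying on the right by $B_0^{-1}$, we may assume that $B_0=1$. Write $u=u_0$ and $\kappa=a_0$, so that $A=1+u\kappa$. Since $A$ is singular, $\kappa u=1$, and so $\kappa A=0$ and $Au=0$. Each $B_i$ is invertible, so
$$\kappa u_i=a_iu=1\qquad(0\le i\le d).$$
As the $u_i$ sum to zero, $d$ is odd.

\begin{lemma}\label{l:transitive}
The group $G_0$ is transitive.
\end{lemma}

\begin{proof}
If $v\ne\kappa$, then $vu_i=0$ for some $i$, and so $vA=vB_i\in vG_0$. Since $(v+\kappa)A=vA$, the vectors $v$ and $v+\kappa$ lie in the same orbit whenever $v\notin\{0,\kappa\}$. Hence the $G_0$-invariant set $Y=V\setminus(\kappa G_0\cup\{0\})$ is invariant under translation by $\kappa$, and therefore by every vector of $\kappa G_0$. These vectors span $V$, so $Y$ is empty.
\end{proof}

\begin{lemma}\label{l:tournament}
The group $G_0$ contains a transvection.
\end{lemma}

\begin{proof}
Suppose not. Put $\varphi_i=u_i+u$ and $c_i=a_i+\kappa$. Then $\kappa\varphi_i=c_iu=0$, $\varphi_0=0$, $c_0=0$, and
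$$B_i=(1+\varphi_i\kappa)(1+uc_i).$$
For $i\ne j$, the element $B_iB_j^{-1}$ is conjugate in $\GL_d(2)$ to
$(1+(\varphi_i+\varphi_j)\kappa)(1+u(c_i+c_j))$.
This is not a transvection, so $c_i\ne c_j$, and Lemma~\ref{l:pair} gives $(c_i+c_j)(\varphi_i+\varphi_j)=\kappa u=1$. Thus
$$c_i\varphi_i=1\quad\text{and}\quad c_i\varphi_j+c_j\varphi_i=1\qquad\text{for distinct }i,j\in\{1,\dots,d\}.$$
Define a tournament on $\{1,\dots,d\}$ by putting $i\to j$ when $i\ne j$ and $c_j\varphi_i=1$. Since $d$ is odd, $\varphi_1+\dots+\varphi_d=0$, and no other non-empty subsum vanishes. So every in-degree is odd, and hence so is every out-degree. In particular there is a directed cycle, and therefore a directed triangle.

Let $1\to2\to3\to1$ be any directed triangle, after relabelling. Put
$$\varphi=\varphi_1+\varphi_2+\varphi_3,\qquad c=c_1+c_2+c_3,\qquad e=\kappa+c_2+c_3.$$
Multiplying out gives
$$B_1B_2=1+(\varphi_1+\varphi_2)\kappa+u_1c_1+(u_1+\varphi_2)c_2,\qquad B_3^{-1}=1+uc_3+u_3\kappa,$$
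and then
$$W:=B_1B_2B_3^{-1}=1+\varphi\kappa+u_1c+\varphi_2e.$$
Of the nine scalars obtained by pairing $\kappa,c,e$ with $\varphi,u_1,\varphi_2$, only $\kappa u_1$ is non-zero. Hence $W^2=1+\varphi c$. If $d=3$, then $\varphi=0$, and $c=0$ because $u,\varphi_1,\varphi_2$ span $V^*$ and vanish on $c$. Then $W=1+\varphi_2e$ is a transvection, a contradiction. So $d>3$ and $\varphi\ne0$, and we must have $c=0$.

For a vertex $x$ outside the triangle, $c\varphi_x=0$ says that $x$ sends $0$ or $2$ arcs into the triangle. In the second case we may assume that $x\to1$, $x\to2$ and $3\to x$. Then $x\to2\to3\to x$ is a directed triangle, so $c_x=c_2+c_3=c_1$, which is false. Thus no arc enters a directed triangle from outside. But then every vertex outside $\{1,2,3\}$ has an out-neighbour outside $\{1,2,3\}$, so these vertices contain another directed triangle. The arcs from the vertex $1$ enter it, a contradiction.
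\end{proof}

Since $d$ is odd, Lemma~\ref{l:mcl} gives $G_0=\GL_d(2)$. This is part~(1).

\subsection{The case of invertible $A$}
Now~\eqref{e:star} holds. If $d=2$, then $G_0$ is an irreducible proper subgroup of $\GL_2(2)$, so $G_0=\Alt(3)$. Assume that $d\ge3$, and put $X=\langle G_0,r_0\rangle$. This group contains every $r_i$, so by Lemma~\ref{l:mcl} it is $\GL_d(2)$ or appears in~\eqref{e:list}.

\begin{lemma}\label{l:orbits}
The groups $G_0$ and $X$ have the same orbits on $V$. If $G_0$ is symplectic, then so is $X$. Consequently, either $X$ is symplectic, or $G_0$ is transitive and not symplectic.
\end{lemma}

\begin{proof}
If some $r_i$ fixes $v$, then $vr_0=v(r_ir_0)\in vG_0$. At most one vector is moved by every $r_i$, since such a vector has $vu_i=1$ for all $i$. If $vr_0\notin vG_0$, then $v$ and $vr_0$ would be two such vectors. So $r_0$ preserves every $G_0$-orbit.

Since $d\ge3$, any two members of the basis dual to $u_1,\dots,u_d$ are fixed by a common $r_l$. On these two vectors $r_0$ agrees with $r_lr_0\in G_0$. So $r_0$ preserves every bilinear form that $G_0$ preserves. Finally, if $X$ is not symplectic, then $X=\GL_d(2)$, which is transitive.
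\end{proof}

\begin{lemma}\label{l:none}
The group $G_0$ contains no transvection.
\end{lemma}

\begin{proof}
Suppose that it does. If $G_0$ is transitive, then it is symplectic by Lemma~\ref{l:mcl}, as $G_0\ne\GL_d(2)$. So Lemma~\ref{l:orbits} shows that $X$ is symplectic in any case, and $r_0=t_{b_0}$. The set $\{v\ne0:t_v\in G_0\}$ is a non-empty union of $G_0$-orbits, so it spans $V$ and is preserved by $r_0$. It therefore contains some $v$ with $(v,b_0)=1$, together with $vr_0=v+b_0$. Then $r_0=t_vt_{v+b_0}t_v\in G_0$, a contradiction.
\end{proof}

Let $D$ be the set of all transvections in the coset $G_0r_0$. We aim to show that $G_0$ normalizes $D$. For $g\in G_0$, the conjugate $D^g$ is the set of all transvections in $G_0r_0^g$. Hence any two such conjugates are equal or disjoint. For each conjugate $D'$:
\begin{itemize}
\item the axes of its members span $V^*$;
\item if $r,s\in D'$, then $rs\in G_0$ and $rsr\in D'$;
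\item Lemma~\ref{l:pair} applies to any two distinct members.
\end{itemize}

\begin{lemma}\label{l:three}
Let $r,s\in D$ be non-commuting. If $x=rs$ normalizes a $G_0$-conjugate $D'$ of $D$, then $D'=D$.
\end{lemma}

\begin{proof}
Take $L$ and $C$ as in~\eqref{e:line}, so that $x$ has order $3$ on $L$ and is trivial on $C$. Choose $t=1+\varphi v\in D'$ with $\varphi$ non-zero on $L$. Then $t^x=1+(x^{-1}\varphi)(vx)$ is a different member of $D'$. By Lemma~\ref{l:pair}, $vx\ne v$ and $vx\varphi=vx^{-1}\varphi$. The three non-zero vectors of $L$ are therefore
$$v+vx,\qquad v+vx^{-1},\qquad vx+vx^{-1},$$
and $\varphi$ vanishes on the last of them. So $\varphi$ takes the value $1$ on the first, that is, $vx\varphi=1$. Hence $D'$ contains the transvection $tt^xt$ with centre $v+vx\in L$ and axis $\varphi+x^{-1}\varphi$, which vanishes on $C$. This transvection is one of $r$, $s$ and $rsr$, so it also lies in $D$.
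\end{proof}

\begin{lemma}\label{l:sym5}
We have $d\ge4$, and there is a subgroup $\Sigma\cong\Sym(5)$ of $X$ whose transpositions lie in $D$ and whose fixed space has dimension $d-4$. Every element of $V$, and every element of $V^*$, is fixed by some $3$-cycle of $\Sigma$.
\end{lemma}

\begin{proof}
Call two members of $D$ adjacent if they do not commute. Since $b_0\ne0$ and $\sum b_0u_i=0$, the element $r_0$ is adjacent to at least two of the $r_i$, say $r_1$ and $r_2$. If these are adjacent to each other, replace $r_2$ by $r_0r_2r_0$. The new element is adjacent to $r_0$ but not to $r_1$, and its axis $u_0+u_2$ differs from $u_1$ because $d\ge3$. Either way we obtain an induced path $s_1,s_2,s_3$ in $D$.

The centres of $s_1$ and $s_3$ differ, so some $s_4\in D$ is adjacent to exactly one of them, say $s_3$. If $s_4$ is adjacent to $s_2$, replace it by $s_3s_4s_3$. Now $s_1,s_2,s_3,s_4$ is an induced path. These elements satisfy the Coxeter relations of $\Sym(5)$ and generate a non-abelian group $\Sigma$, so $\Sigma\cong\Sym(5)$.

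Write $s_i=1+\psi_iv_i$. The matrix $(v_i\psi_j)$ is the adjacency matrix of a path on four vertices, which is invertible. So the $\psi_i$ are linearly independent, which gives $d\ge4$ and the dimension of the fixed space.

For $i<j$, the transposition $(i\ j)$ lies in $D$, and has axis $\psi_i+\dots+\psi_{j-1}$ and centre $v_i+\dots+v_{j-1}$. Given $v\in V$, three of the five scalars $v(\psi_1+\dots+\psi_{i-1})$, for $1\le i\le5$, are equal. The transpositions on these three indices fix $v$, and so does a $3$-cycle. The same argument with the centres deals with $V^*$.
\end{proof}

Every $3$-cycle of $\Sigma$ lies in $G_0$ and has the form considered in Lemma~\ref{l:three}.

\begin{lemma}\label{l:index}
If $X$ is symplectic or $d\ge5$, then $|X:G_0|=2$.
\end{lemma}

\begin{proof}
We first find a vector $v$ whose stabilizer in $G_0$ normalizes $D$. If $X$ is symplectic, take $v=b_0$; its stabilizer centralizes $r_0=t_{b_0}$.

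Otherwise $G_0$ is transitive and $d\ge5$, and we take a non-zero $v$ fixed by $\Sigma$. By transitivity, some $G_0$-conjugate $D'$ of $D$ has a member $t$ with centre $v$. For any such $D'$ and $t$, a $3$-cycle of $\Sigma$ fixes the axis of $t$. This $3$-cycle centralizes $t$, so it normalizes $D'$, and $D'=D$ by Lemma~\ref{l:three}. Thus $D$ is the only conjugate in which $v$ occurs as a centre, and the stabilizer of $v$ normalizes it.

Now let $g\in G_0$. The stabilizer of $vg$ in $G_0$ normalizes $D^g$, and it contains a $3$-cycle of $\Sigma$ by Lemma~\ref{l:sym5}. So $D^g=D$ by Lemma~\ref{l:three}, and $g^{-1}r_0gr_0\in G_0$. Therefore the involution $r_0$ normalizes $G_0$.
\end{proof}

Suppose that $|X:G_0|=2$. The groups $\GL_d(2)$ for $d\ge3$ and $\Sp_d(2)$ for $d\ge6$ are simple, while $\Sp_4(2)=\Sym(6)$ and $\mathrm{O}_4^-(2)=\Sym(5)$ on their fully deleted modules. So $X$ is $\Sym(d+1)$, $\Sym(d+2)$, or $\mathrm{O}_d^\pm(2)$ with $d\ge6$. Each of these has a unique subgroup of index $2$, and we obtain parts~(2) and~(3).

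It remains to treat the case where $d=4$ and $G_0$ is not symplectic. View $G_0$ as a proper subgroup of $\Alt(8)$, and use the facts in Section~\ref{s:a7}. The elements of order $3$ in the derived group $\Sigma'\cong\Alt(5)$ fix non-zero vectors, so they are not $3$-cycles of $\Alt(8)$. Hence $\Sigma'\le G_0$ has an orbit of six letters and fixes the other two. Since $G_0$ is not symplectic, it does not preserve this pair, and so it has an orbit of seven or eight letters. Its order is divisible by $5$, so $G_0=\Alt(7)$. This is part~(4), and the proof of Theorem~\ref{t:3} is complete. \qed

\end{document}
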